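\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\Iso}{Isom}

\begin{document}

\title[Alexandrov spaces of maximal symmetry]{A short proof of maximal symmetry rigidity for Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C23, 53C20}
\keywords{Alexandrov space, isometry group, space form, non-branching geodesics}

\begin{abstract}
Let $X$ be an $n$-dimensional Alexandrov space. Galaz-Garc\'ia and Guijarro proved that $\dim\Iso(X)\leq n(n+1)/2$, with equality only for Euclidean space, the sphere, real projective space and hyperbolic space. We give a short proof of this theorem. Apart from the Lie group structure on $\Iso(X)$, it needs only that $X$ is a proper geodesic space of dimension $n$ in which geodesics do not branch. It uses neither the infinitesimal structure of $X$ nor the theory of homogeneous metric spaces.
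\end{abstract}

\maketitle

\section{Introduction}

The isometry group of a connected Riemannian $n$-manifold has dimension at most $n(n+1)/2$, and this value is attained only by $\RR^n$, $\sphere^n$, $\RR P^n$ and $\HH^n$ (see \cite[Theorem~II.3.1]{Ko}). Fukaya and Yamaguchi \cite{FY} showed that the isometries of an Alexandrov space with curvature bounded below also form a Lie group, so one can ask for its largest dimension. Galaz-Garc\'ia and Guijarro \cite[Theorems~3.1 and~4.1]{GG} found that the bound and the list of extremal spaces are the same as in the Riemannian case.

Their proof draws on much of the structure theory of Alexandrov spaces. The bound comes from an induction over spaces of directions, together with charts at regular points. In the equality case, Petrunin's theorem on the convexity of the regular set \cite{Pet} removes the singular points, and a theorem of Berestovski{\u\i} on homogeneous spaces \cite{Ber} shows that the metric is Riemannian. Later work has extended the result to $\mathrm{RCD}$ spaces. Guijarro and Santos-Rodr\'iguez \cite{GS} bound isotropy groups by means of a coarea inequality for distance functions. Galaz-Garc\'ia, Kell, Mondino and Sosa \cite{GKMS} use optimal transport, tangent cones and Berestovski{\u\i}'s theory. N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora \cite{NSZ} apply a semicontinuity theorem for equivariant Gromov--Hausdorff convergence. The closest precedent for this note is \cite[Remark~5.5]{GS}, which outlines a second proof of the bound: use slices to obtain principal orbits, and observe that the group acts effectively on such an orbit.

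We keep the idea of an effective orbit, but need no slices and none of the tools just listed. The proof consists of two elementary lemmas and the classical Riemannian argument, which we include. In section~\ref{S:Prelims} we translate one geodesic by the group. This shows that an orbit with smallest isotropy is effective and, at the same time, that if the orbit is not the whole space, then its product with an interval injects continuously into the space. In section~\ref{S:Bounds} we read off the bound. In section~\ref{S:Rigidity} we treat the equality case. Transitivity is then immediate, and a subdivision of geodesics, which takes the place of Berestovski{\u\i}'s theorem, shows that the metric is Riemannian. Finally, in section~\ref{S:Gaps}, we note that the bound for spaces with boundary and the gap theorems come at no extra cost.

\section{Preliminaries}
\label{S:Prelims}

\subsection{Background and notation}
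Throughout, $(X,d)$ is an $n$-dimensional Alexandrov space, that is, a complete connected length space of Hausdorff dimension $n<\infty$ with curvature bounded below. A \emph{geodesic} is an isometric embedding of a compact interval. We use the following four facts about $X$, and no others.

\begin{enumerate}
\item[(A)] Closed balls are compact, and any two points are joined by a geodesic.
\item[(B)] Geodesics do not branch: two geodesics $[0,\ell]\to X$ that agree on $[0,t]$ for some $t>0$ are equal.
\item[(C)] There is no continuous injection $[0,1]^{n+1}\to X$.
\item[(D)] With the compact-open topology, $\Iso(X)$ is a Lie group.
\end{enumerate}

For (A) and (B), see \cite[Chapter~10]{BBI}. Fact (C) holds because such an injection would be an embedding, while topological dimension never exceeds Hausdorff dimension \cite[Chapter~VII]{HW}. Fact (D) is the theorem of \cite{FY}. As in \cite{GG}, it is the setting in which $\dim\Iso(X)$ is understood.

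Let $G$ be a closed subgroup of $\Iso(X)$. We write $Gp$ for the orbit of $p\in X$ and $G_p$ for its isotropy group. By (A) and the Arzel\`a--Ascoli theorem, the map $G\to X$, $g\mapsto gp$, is proper. Hence $G_p$ is a compact Lie group, $Gp$ is closed, and $G/G_p\to Gp$ is a homeomorphism.

\subsection{An orbit with smallest isotropy}
Choose $p\in X$ so that $H=G_p$ has the least dimension among all isotropy groups and, subject to this, the fewest components. Then \emph{any isotropy group contained in $H$ equals $H$}. Indeed, it has the same dimension as $H$, so it is a union of components of $H$, and it cannot have fewer components. Put $k=\dim G/H$.

This choice of $p$ is the usual one in the proof of the principal orbit theorem (cf.~\cite{Gr} and \cite[section~2.2]{GG}), and the use of non-branching below is that of Kleiner's isotropy lemma \cite{Kl}.

\begin{lem}\label{L:orbit}
The group $G$ acts effectively on $Gp$. Moreover $k\leq n$, and $k\leq n-1$ unless $Gp=X$.
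\end{lem}

\begin{proof}
If $Gp=X$, the action on $Gp$ is effective and $X$ is a $k$-manifold, so $k\leq n$ by (C). Suppose then that $Gp\neq X$, and consider any other orbit. Let $x$ be a point of that orbit nearest to $p$, and let $c:[0,\ell]\to X$ be a geodesic from $x$ to $p$. Since $d(x,gp)=d(g^{-1}x,p)\geq\ell$ for all $g\in G$, we have $d(c(t),Gp)=\ell-t$. We claim that, for $g\in G$ and $s,t\in(0,\ell]$,
\begin{equation}\label{E:claim}
g\,c(s)=c(t)\quad\Longrightarrow\quad s=t\ \text{ and }\ g\in H.
\end{equation}
The distance to $Gp$ is $G$-invariant, so $s=t$. The path $c|_{[0,t]}$ followed by $gc|_{[t,\ell]}$ joins $x$ to $gp$ and has length $\ell\leq d(x,gp)$, so it is a geodesic. By (B) it equals $c$. Thus $gp=p$, which proves \eqref{E:claim}.

In particular $G_{c(t)}\subseteq H$, and therefore $G_{c(t)}=H$, for all $t\in(0,\ell]$. Letting $t\to0$, we see that $H$ fixes $x$. So $H$ fixes a point in every orbit. The kernel of the action on $Gp$ lies in $H$ and is normal in $G$. Hence it fixes every orbit pointwise, and is trivial.

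Finally, since $H$ fixes $c$, the map
\[
G/H\times(0,\ell]\longrightarrow X,\qquad (gH,t)\longmapsto g\,c(t),
\]
is well defined and continuous. It is injective by \eqref{E:claim}. Its domain contains a cube of dimension $k+1$, so $k+1\leq n$ by (C).
\end{proof}

\section{Dimension bound}
\label{S:Bounds}

The bound now follows from the Riemannian dimension count, applied to the orbit $Gp$.

\begin{thm}\label{T:bound}
Let $X$ be an $n$-dimensional Alexandrov space. Then
\[
\dim\Iso(X)\leq \frac{n(n+1)}{2}.
\]
A closed subgroup of $\Iso(X)$ that is not transitive has dimension at most $n(n-1)/2$.
\end{thm}

\begin{proof}
Let $G$ be the identity component of the group in question, and let $p$, $H$ and $k$ be as in Lemma~\ref{L:orbit}. Since $H$ is compact, the connected manifold $M=G/H\cong Gp$ has a $G$-invariant Riemannian metric. An isometry of $M$ is determined by its value and differential at one point, and $G$ acts effectively on $M$. Hence the isotropy representation $H\to\OO(T_pM)=\OO(k)$ is injective, and
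\begin{equation}\label{E:count}
\dim G=k+\dim H\leq k+\frac{k(k-1)}{2}=\frac{k(k+1)}{2}.
\end{equation}
Both assertions follow from the bounds on $k$ in Lemma~\ref{L:orbit}.
\end{proof}

\section{Rigidity}
\label{S:Rigidity}

We turn to the equality case. As usual, spheres, projective spaces and hyperbolic spaces carry metrics of constant curvature with arbitrary scale.

\begin{thm}\label{T:rigidity}
An $n$-dimensional Alexandrov space $X$ satisfies $\dim\Iso(X)=n(n+1)/2$ if and only if it is isometric to one of the following:
\begin{enumerate}
\item the Euclidean space $\RR^n$;
\item a round sphere $\sphere^n$;
\item a real projective space $\RR P^n$;
\item a hyperbolic space $\HH^n$.
\end{enumerate}
\end{thm}

We will compare $d$ with the Riemannian distance on the orbit by means of the next lemma. For strictly increasing $f$ it is a result of Dovgoshey and Petrov \cite{DP}. We need it with no assumption on $f$.

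\begin{lem}\label{L:ratio}
Let $d$ and $\rho$ be geodesic metrics on a set, inducing the same topology. If $d=f\circ\rho$ for some function $f$, then $d$ is a constant multiple of $\rho$.
\end{lem}

\begin{proof}
Fix points $a\neq b$ and put $\lambda=d(a,b)/\rho(a,b)$. Cut a $d$-geodesic from $a$ to $b$ into $m$ arcs of equal $d$-length. By the triangle inequality, the endpoints of one of these arcs are at $\rho$-distance $\delta_m\geq\rho(a,b)/m$. Thus
\[
f(\delta_m)=d(a,b)/m\leq\lambda\delta_m.
\]
The $d$-geodesic is uniformly continuous with respect to $\rho$, so $\delta_m\to0$ as $m\to\infty$.

Now take any $x\neq y$. Walk from $x$ along a $\rho$-geodesic to $y$, in steps of $\rho$-length $\delta_m$, until reaching a point $y_m$ with $\rho(y_m,y)<\delta_m$. The endpoints of each step are at $d$-distance $f(\delta_m)\leq\lambda\delta_m$, so $d(x,y_m)\leq\lambda\rho(x,y)$. Since $y_m\to y$, we obtain
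\[
\frac{d(x,y)}{\rho(x,y)}\leq\frac{d(a,b)}{\rho(a,b)}.
\]
Exchanging the two pairs gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigidity}]
The four model spaces are homogeneous with isotropy group $\OO(n)$, so they attain the bound. Conversely, suppose that the bound is attained. If $n=0$, then $X$ is a point, so assume $n\geq1$. Let $G$ be the identity component of $\Iso(X)$, and keep the notation of the proof of Theorem~\ref{T:bound}.

By \eqref{E:count} and Lemma~\ref{L:orbit}, we have $k=n$, $Gp=X$ and $\dim H=\dim\OO(n)$. We may therefore identify $X$ with $M$ as a topological space. The image of $H$ in $\OO(n)$ contains $\SO(n)$. By transitivity, \emph{for each $q\in M$, every rotation of $T_qM$ is induced by an element of $G_q$}.

\smallskip
\emph{The metric $d$ is Riemannian.} Being homogeneous, $M$ is complete, so its Riemannian distance $\rho$ is a geodesic metric. A $\rho$-geodesic of given positive length is determined, up to orientation, by its midpoint and its tangent line there, and $G$ is transitive on the tangent lines of $M$. Hence, if $\rho(x,y)=\rho(x',y')$, some element of $G$ carries $\{x,y\}$ to $\{x',y'\}$, and so $d(x,y)=d(x',y')$. By Lemma~\ref{L:ratio}, after rescaling the Riemannian metric we have $d=\rho$.

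\smallskip
\emph{The manifold $M$ is one of the models.} This step is classical (cf.~\cite[Theorem~II.3.1]{Ko}). If $n=1$, then $M$ is a line or a circle. If $n\geq2$, then $G$ is transitive on tangent $2$-planes, so $M$ has constant curvature. By the Killing--Hopf theorem there is a Riemannian covering $\pi:\widetilde M\to M$, where $\widetilde M$ is $\RR^n$, $\sphere^n$ or $\HH^n$. If $\pi$ has one sheet, we are done.

Otherwise, take any $\tilde q\in\widetilde M$ and any other point $\exp_{\tilde q}(v)$ in its fiber. Put $q=\pi(\tilde q)$, and identify $T_{\tilde q}\widetilde M$ with $T_qM$ by $d\pi$. Then $\exp_q(v)=q$. Applying elements of $G_q$, we get $\exp_q(w)=q$ whenever $|w|=|v|$. So $\exp_{\tilde q}$ maps the connected sphere $\{|w|=|v|\}$ into the discrete set $\pi^{-1}(q)$, and is constant on it. This is impossible in $\RR^n$ and $\HH^n$, where $\exp_{\tilde q}$ is injective. In $\sphere^n$ it forces $\exp_{\tilde q}(v)=-\tilde q$. Thus the fibers of $\pi$ are the antipodal pairs, and $M=\RR P^n$.
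\end{proof}

\begin{rem}
Since only (A)--(D) were used, the bound and the classification hold for every proper non-branching geodesic space of topological dimension at most $n$ whose isometry group is a Lie group. Non-branching cannot be dropped: a wedge of $m\geq2$ round $2$-spheres has an $m$-dimensional isometry group.
\end{rem}

\section{Spaces with boundary and dimension gaps}
\label{S:Gaps}

We close with two further consequences of Lemma~\ref{L:orbit}. The first is \cite[Theorem~7.1]{GG}, with the constant corrected as in \cite[section~2]{NSZ}. The Euclidean ball shows that it is sharp.

\begin{cor}
If $\partial X\neq\emptyset$, then $\dim\Iso(X)\leq n(n-1)/2$.
\end{cor}

\begin{proof}
Isometries preserve $\partial X$, which is a proper subset of $X$. So $\Iso(X)$ is not transitive, and Theorem~\ref{T:bound} applies.
\end{proof}

\begin{cor}\label{C:transfer}
Every closed connected subgroup $G$ of $\Iso(X)$ is isomorphic to a closed subgroup of the isometry group of a connected Riemannian $n$-manifold.
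\end{cor}

\begin{proof}
With $H$ and $k$ as in Lemma~\ref{L:orbit}, let $G$ act on the Riemannian product $G/H\times\RR^{n-k}$ through the first factor. The action is isometric and effective. It is proper because $H$ is compact, so the image of $G$ in the isometry group is closed.
\end{proof}

\begin{rem}
By Corollary~\ref{C:transfer}, any dimension that is excluded for closed groups of isometries of connected Riemannian $n$-manifolds is also excluded for $n$-dimensional Alexandrov spaces. In particular, the gap theorems of Wang (see \cite[Theorem~II.3.2]{Ko}) and Mann \cite{Ma} imply their Alexandrov versions in \cite[section~6]{GG} directly.
\end{rem}

\end{document}
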